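\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\fX}{{\mathfrak{X}}}
\newcommand{\G}{\Gamma}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\vp}{{\varphi}}
\newcommand{\wtM}{\widetilde{M}}

\begin{document}

\title{Classifying weak solenoids by a single orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Hurder and Lukina proved that return equivalence determines the homeomorphism type of a toroidal solenoid of given dimension, and of a weak solenoid with a strongly Borel base and a simply connected leaf. We give a short, self-contained proof of both theorems. Restricted to one free orbit, a return equivalence is a bijection between subsets of the two monodromy groups. This bijection interlaces the two group chains and is multiplicative on a subgroup of finite index, and the homeomorphism is then read off from the towers of coverings. The argument also repairs a step in the original proof for tori.
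\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A \emph{matchbox manifold} is a continuum which is locally the product of $\mR^n$ with a totally disconnected space. Its path components are the leaves of a foliation, and it is \emph{minimal} if they are all dense. Basic examples are the \emph{weak solenoids} \cite{McCord1965}, the inverse limits of towers of finite coverings of a closed manifold, which is called the \emph{base}.

Following the leaves from a transversal back to itself gives the holonomy pseudogroup of that transversal. Two minimal matchbox manifolds are \emph{return equivalent} if these pseudogroups are conjugate for some pair of transversals. The following fact is standard.

\begin{thm}\label{thm-invariance}
Homeomorphic minimal matchbox manifolds are return equivalent.
\end{thm}

The converse is due to Aarts and Fokkink \cite{AF1991} for solenoids over the circle, and to Aarts and Oversteegen \cite{AO1995} for orientable minimal matchbox manifolds of dimension one. Clark, Hurder and Lukina \cite{CHL2019} showed that it fails in dimension two, and established it for two classes of weak solenoids. The first class consists of the \emph{toroidal solenoids}, whose base is a torus.

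\begin{thm}[{\cite[Theorem~1.3]{CHL2019}}]\label{thm-torus}
Let $\fM$ and $\fM'$ be matchbox manifolds, each homeomorphic to a toroidal solenoid of dimension $n$. They are homeomorphic exactly when they are return equivalent.
\end{thm}

The second class is defined by a rigidity property of the base.

\begin{defn}\label{def-borel}
A closed aspherical manifold is \emph{strongly Borel} if each of its connected finite coverings $Y$ satisfies the Borel Conjecture: every homotopy equivalence from a closed manifold to $Y$ is homotopic to a homeomorphism.
\end{defn}

This is the definition given by Hurder and Lukina in \cite[Definition~8.4]{HL2026}, and it is the property invoked in the proof in \cite[Section~4.3]{CHL2019}. The wording of \cite[Definition~1.4]{CHL2019} does not mention the homotopy class of the homeomorphism. We read that definition as its authors use it, and make no claim for the weaker reading.

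\begin{thm}[{\cite[Theorem~1.5]{CHL2019}}]\label{thm-borel}
Let $\cS$ and $\cS'$ be weak solenoids over strongly Borel manifolds of equal dimension, each having a simply connected leaf. They are homeomorphic exactly when they are return equivalent.
\end{thm}

The purpose of this note is to give a simpler proof of Theorems~\ref{thm-torus} and \ref{thm-borel}. The proof in \cite{CHL2019} puts odometer coordinates on the fibers and replaces each solenoid by a suspension. It then shows that a return equivalence preserves ``adapted'' clopen sets, rewrites both suspensions over the coverings attached to such sets, and constructs a map of bundles. We use none of these steps. Given a return equivalence $h$, we choose a point $x$ such that $x$ and $h(x)$ have trivial stabilizers, and define $\theta$ by
\[
h(ax) = \theta(a)\, h(x) \ .
\]
Then $\theta$ is a bijection by its definition, and it interlaces the group chains because $h$ is a homeomorphism. The only thing to check is that $\theta$ is multiplicative on a subgroup of finite index, which takes one paragraph. The whole argument consists of Lemma~\ref{lem-towers} and Section~\ref{sec-proofs}.

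Section~\ref{sec-return} supplies the standard facts on holonomy, including Theorem~\ref{thm-invariance}, which are stated without proof in \cite{CHL2019}. Section~\ref{sec-examples} shows that both theorems also hold with the stricter definition of return equivalence in \cite[Definition~3.1]{CHL2019}. It also gives an example in which the isomorphism required in the original proof for tori does not exist.

Several ideas here come from earlier work. The plan of finding an isomorphism between subgroups of finite index, and realizing it by a linear map or by the Borel property, is that of \cite{CHL2019}. Hurder and Lukina \cite{HL2026} have recently developed it to compute mapping class groups of solenoids. The use of finite generation and compactness to turn an orbit map into a homomorphism is due to Cortez and Medynets \cite{CM2016}, for continuous orbit equivalences of free odometers, and was extended to certain non-free actions in \cite{HL2020}. Proposition~\ref{prop-orbit} is a local form of their result, proved on one orbit. Interlaced group chains appear in the works of Rogers and Tollefson \cite{RT1971} and of Fokkink and Oversteegen \cite{FO2002}. Belk and Forrest \cite{BF} use the same language to classify aspherical solenoids up to homotopy equivalence.

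\section{Group chains for weak solenoids}\label{sec-solenoids}

Let $\cS$ be the inverse limit of a tower $M_0 \leftarrow M_1 \leftarrow \cdots$ of closed connected $n$-manifolds and finite coverings of degree at least two. Fix $x_0 \in M_0$, put $G = \pi_1(M_0,x_0)$, and let the Cantor set $\fX \subset \cS$ be the fiber over $x_0$. The part of $\cS$ above an open ball $B \subset M_0$ is a product $B \times \fX$, so $\cS$ is a matchbox manifold whose leaves cover $M_0$. Lifting loops gives the \emph{monodromy action} of $G$ on $\fX$. We multiply loops so that $G$ acts on $\fX$ from the left, and on the universal covering $\wtM$ of $M_0$ from the right.

The non-empty fibers of the projection $\fX \to M_\ell$ are the \emph{cylinders of level $\ell$}. They form a finite clopen partition of $\fX$, whose mesh tends to zero as $\ell \to \infty$. Since $M_\ell$ is connected, $G$ permutes them transitively. Thus every orbit is dense.

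Given any $x \in \fX$, let $\fX_\ell$ be the cylinder of level $\ell$ containing $x$, and let $G_\ell \subset G$ be its stabilizer. The descending chain $\{G_\ell\}$ is the \emph{group chain at $x$}. Each $G_\ell$ has finite index in $G$, hence is finitely generated. It is the fundamental group of $M_\ell$ based at the image of $x$, so
\begin{equation}\label{eq-limit}
\cS \cong \varprojlim \, \wtM/G_\ell \ .
\end{equation}
Let $K$ be the kernel of the monodromy action, and put $\G = G/K$ and $\G_\ell = G_\ell/K$. As $\G$ permutes the cylinders,
\begin{equation}\label{eq-chain}
\G_\ell = \{ a \in \G \mid ax \in \fX_\ell \} \ .
\end{equation}

Call a point of $\fX$ \emph{free} if its stabilizer in $\G$ is trivial. Free points exist in both of the cases that concern us.
\begin{itemize}
\item If $G$ is abelian, an element fixing a point fixes its dense orbit, so every point is free.
\item If $u \in \fX$ lies on a simply connected leaf, a loop whose class fixes $u$ lifts to a loop in that leaf, and so is null-homotopic. Thus $u$ is free and $K$ is trivial.
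\end{itemize}

Throughout, primes denote the corresponding objects for a second weak solenoid $\cS'$. Two descending chains of subgroups of a group are \emph{interlaced} if every term of each contains a term of the other.

\begin{lemma}\label{lem-towers}
Let $\vp \colon G_k \to G'$ be an injective homomorphism such that the chains $\{\vp(G_\ell)\}_{\ell \geq k}$ and $\{G'_\ell\}$ are interlaced. If some homeomorphism $f \colon \wtM \to \wtM'$ satisfies $f(zg) = f(z)\vp(g)$ for all $z \in \wtM$ and $g \in G_k$, then $\cS \cong \cS'$.
\end{lemma}
\begin{proof}
We have
\[
\cS \cong \varprojlim \, \wtM/G_\ell \cong \varprojlim \, \wtM'/\vp(G_\ell) \cong \varprojlim \, \wtM'/G'_\ell \cong \cS' \ .
\]
The outer homeomorphisms are \eqref{eq-limit}, and the second is induced by $f$. For the third, merge subsequences of the two interlaced chains into one descending chain, and recall that passing to a subsequence does not change an inverse limit.
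\end{proof}

\section{Return equivalence}\label{sec-return}

A \emph{chart} of a matchbox manifold is an open set $E$ with a homeomorphism $E \cong \mR^n \times T$, where $T$ is totally disconnected. Its plaques $\mR^n \times \{t\}$ are the path components of $E$, and its slices $\{z\} \times T$ are called \emph{transversals}. An open subset of a transversal is again a transversal.

A homeomorphism $\eta$ between transversals is a \emph{holonomy map} if, near each point of its domain, there is a continuous family of paths $\gamma_v$ from $v$ to $\eta(v)$. This is the usual notion: sliding along a chain of charts produces such a family, and nearby members of such a family follow the same chain of charts. Holonomy maps are closed under restriction, composition and inversion. Those between open subsets of a transversal form its \emph{holonomy pseudogroup}.

\begin{defn}\label{def-return}
A \emph{return equivalence} between two minimal matchbox manifolds is a homeomorphism $h \colon W \to W'$ between non-empty transversals which conjugates their holonomy pseudogroups.
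\end{defn}

The following familiar lemma lets us move a return equivalence to any transversals we like, for instance to those of a given foliated atlas.

\begin{lemma}\label{lem-slide}
If points $u_1 \in T_1$ and $u_2 \in T_2$ of two transversals lie on one leaf, then some holonomy map takes a neighborhood of $u_1$ in $T_1$ onto a neighborhood of $u_2$ in $T_2$.
\end{lemma}
\begin{proof}
Cover a path from $u_1$ to $u_2$ by finitely many charts. Translations within a chart are holonomy maps, so it suffices to treat a change of charts, where $u_1 = u_2 = u$. Let $\pi_i \colon E_i \to T_i$ be the projections of the two charts along their plaques. For $v \in T_1$ near $u$, the straight segment from $v$ to $\pi_2(v)$ in the chart $E_2$ stays in $E_1$, hence in one plaque of $E_1$. So $\pi_1\pi_2(v) = v$. By symmetry, $\pi_2\pi_1$ is the identity near $u$ in $T_2$. Thus $\pi_2$ restricts to a homeomorphism between neighborhoods of $u$ in $T_1$ and $T_2$, and the segments form the required family of paths.
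\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-invariance}]
A homeomorphism takes charts to charts and continuous families of paths to continuous families of paths. Its restriction to a transversal is therefore a return equivalence.
\end{proof}

For a weak solenoid, the fiber $\fX$ is a transversal meeting every leaf. Its holonomy maps are the homeomorphisms between open subsets which agree locally with elements of $\G$. Indeed, the lifts of a fixed loop form a continuous family of paths. Conversely, a continuous family of paths with ends in $\fX$ projects to a family of loops at $x_0$, whose class in $G$ is locally constant.

Conjugating by the maps of Lemma~\ref{lem-slide}, we see that $\cS$ and $\cS'$ are return equivalent if and only if there is a homeomorphism $h \colon W \to W'$, between non-empty open sets $W \subset \fX$ and $W' \subset \fX'$, with the following property.
\begin{itemize}
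\item[(R)] If $a \in \G$ and $u, au \in W$, then some $a' \in \G'$ satisfies $h(av) = a'h(v)$ for all $v$ near $u$. The same holds for $h^{-1}$, with the roles of $\G$ and $\G'$ exchanged.
\end{itemize}

\section{Proofs of the main theorems}\label{sec-proofs}

By Theorem~\ref{thm-invariance}, it remains to show that return equivalence implies homeomorphism. Definition~\ref{def-return} is purely topological, so in Theorem~\ref{thm-torus} we may replace $\fM$ and $\fM'$ by the solenoids $\cS$ and $\cS'$ to which they are homeomorphic.

\subsection{The orbit map}

\begin{prop}\label{prop-orbit}
Suppose that $\cS$ and $\cS'$ are return equivalent, and that $\fX$ and $\fX'$ each contain a free point. Then for the group chains at suitable free points $x$ and $x'$, there is an injective homomorphism $\theta \colon \G_k \to \G'$, for some $k$, such that $\{\theta(\G_\ell)\}_{\ell \geq k}$ and $\{\G'_\ell\}$ are interlaced.
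\end{prop}
\begin{proof}
Let $h \colon W \to W'$ satisfy (R). In each fiber, the free points form a $G_\delta$ set which contains a dense orbit. By Baire's theorem we can choose $x \in W$ such that $x$ and $x' = h(x)$ are both free. By (R), the formula
\[
h(ax) = \theta(a)\,x'
\]
defines a bijection $\theta$ from $\{a \in \G \mid ax \in W\}$ onto $\{a' \in \G' \mid a'x' \in W'\}$.

Fix $j$ with $\fX_j \subset W$. For $\ell \geq j$, equation \eqref{eq-chain} gives
\begin{equation}\label{eq-images}
\theta(\G_\ell) = \{a' \in \G' \mid a'x' \in h(\fX_\ell)\} \ , \qquad \G'_\ell = \{a' \in \G' \mid a'x' \in \fX'_\ell\} \ .
\end{equation}
Both $\{h(\fX_\ell)\}$ and $\{\fX'_\ell\}$ are neighborhood bases at $x'$. Hence every set in either sequence of \eqref{eq-images} contains a set of the other.

It remains to prove multiplicativity. Let $\Sigma$ be a finite generating set of $\G_j$. By (R) and the compactness of $\fX_j$, there is $k \geq j$ such that, for each $s \in \Sigma$ and each cylinder $C \subset \fX_j$ of level $k$, some $s' \in \G'$ satisfies $h \circ s = s' \circ h$ on $C$. Fix $b \in \G_k$. For $a \in \G_j$, the points $ax$ and $abx$ lie in the same cylinder $a\fX_k$. So for each $s \in \Sigma$, one element $s'$ satisfies both
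\[
\theta(sa) = s'\,\theta(a) \quad \text{and} \quad \theta(sab) = s'\,\theta(ab) \ .
\]
Thus $\theta(a)^{-1}\theta(ab)$ does not change when $a$ is replaced by $sa$, and so it is independent of $a \in \G_j$. Its value at the identity is $\theta(b)$. Therefore $\theta(ab) = \theta(a)\theta(b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-torus}}\label{subsec-torus}
Here $G = G' = \mZ^n$ acts on $\wtM = \wtM' = \mR^n$ by translations, and all points are free. Take $\theta$ from Proposition~\ref{prop-orbit}. The torsion subgroup of $\G$ is finite, and $\bigcap \G_\ell$ is the stabilizer of $x$, which is trivial. After increasing $k$, we may therefore assume that $\G_k$ is torsion-free, say $\G_k \cong \mZ^r$.

Let $H \subset G'$ be the preimage of $\theta(\G_k)$. It contains some $G'_\ell$, so it has rank $n$. Surjections onto $\mZ^r$ split, so
\[
G_k \cong K \oplus \G_k \ , \qquad H \cong K' \oplus \theta(\G_k) \ ,
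\]
and both $K$ and $K'$ are free abelian of rank $n-r$. The direct sum of any isomorphism $K \to K'$ with $\theta$ is an isomorphism $\vp \colon G_k \to H$. The groups $\vp(G_\ell)$ and $G'_\ell$ are the preimages of $\theta(\G_\ell)$ and $\G'_\ell$, so they form interlaced chains. As an isomorphism between lattices, $\vp$ extends to a linear automorphism $f$ of $\mR^n$. Now apply Lemma~\ref{lem-towers}. \qed

\subsection{Proof of Theorem~\ref{thm-borel}}
Here free points exist, $\G = G$ and $\G' = G'$. Take $\theta \colon G_k \to G'$ from Proposition~\ref{prop-orbit}. Its image contains some $G'_\ell$, so $N = \wtM'/\theta(G_k)$ is a finite covering of $M'_0$.

An isomorphism between the fundamental groups of closed aspherical manifolds is induced by a homotopy equivalence. Hence there is a homotopy equivalence $\wtM/G_k \to N$ with a $\theta$-equivariant lift $\wtM \to \wtM'$. Since $M'_0$ is strongly Borel, this homotopy equivalence is homotopic to a homeomorphism. Lifting the homotopy gives a $\theta$-equivariant homeomorphism $f \colon \wtM \to \wtM'$. Now apply Lemma~\ref{lem-towers} with $\vp = \theta$. \qed

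\medskip

This proof needs only one of the two bases to be strongly Borel, provided that the other is aspherical.

\section{Remarks and a counter-example}\label{sec-examples}

\subsection{The stricter definition}
In \cite[Definition~3.1]{CHL2019}, the map $h$ is required to satisfy more than (R): whenever $V \subset W$ is open and $aV \subset W$, a single $a'$ must satisfy $h \circ a = a' \circ h$ on all of $V$, and likewise for $h^{-1}$. Under this hypothesis the last paragraph of the proof of Proposition~\ref{prop-orbit} reduces to one line. For $a, b \in \G_j$, evaluate $h \circ a = a' \circ h$ at $x$ and at $bx$ to get $\theta(ab) = \theta(a)\theta(b)$.

Conversely, when free points exist, any $h$ satisfying (R) has a restriction which satisfies the stricter condition. So Theorems~\ref{thm-torus} and \ref{thm-borel} hold in both directions with either definition.

To see this, keep the notation of the proof of Proposition~\ref{prop-orbit}, and put $U = \fX_k$, $U' = h(U)$ and $\Lambda = \theta(\G_k)$. For $b \in \G_k$, the identity $h \circ b = \theta(b) \circ h$ holds on the dense subset $\G_k x$ of $U$, hence on $U$. An element of $\G$ which takes some point of $U$ into $U$ lies in $\G_k$, because $U$ is a cylinder. Suppose that $a' \in \G'$ takes some point of $U'$ into $U'$. As $\Lambda x'$ is dense in the open set $U'$, we have $a'cx' \in U'$ for some $c \in \Lambda$. Then $a'c \in \Lambda$ by \eqref{eq-images}, so $a' \in \Lambda$. Thus $h \colon U \to U'$ satisfies the stricter condition.

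\subsection{Torsion in the toroidal case}
The proof of \cite[Lemma~4.2]{CHL2019} lifts the isomorphism of monodromy groups to an isomorphism of lattices at any level $k > 0$ with $\fX_k \subset W$. Such a lift need not exist, which is why we increased $k$ in Section~\ref{subsec-torus}.

Let $\cS = \cS'$ be the solenoid over the $2$-torus defined by
\[
G_0 = \mZ^2 \ , \qquad G_1 = 2\mZ \oplus \mZ \ , \qquad G_\ell = 2^\ell \mZ \oplus 5\mZ \quad (\ell \geq 2) \ .
\]
Then $K = 0 \oplus 5\mZ$, and $\G = \mZ \oplus \mZ/5\mZ$ acts by translations on $\fX = \mZ_2 \times \mZ/5\mZ$, where $\mZ_2$ denotes the $2$-adic integers. The map $h(u,v) = (u,2v)$ is a return equivalence with $W = W' = \fX$. For $x = (0,0)$, it induces the automorphism $\theta(a,b) = (a,2b)$ of $\G_1 = 2\mZ \oplus \mZ/5\mZ$.

An automorphism of $G_1$ lifting $\theta$ would preserve $K$. It would then preserve $0 \oplus \mZ$, the set of elements with a non-zero multiple in $K$, and act on it by $\pm 1$. This is impossible, since $2 \not\equiv \pm 1 \pmod 5$. One level further down, $\G_2 \cong \mZ$ is torsion-free and the obstruction disappears.

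\end{document}
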